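\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Riem}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scalp}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Canonical Secondary Polyhedra]{Canonical Secondary Polyhedra of Punctured Riemann Surfaces and Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joswig, L\"owe and Springborn showed that the secondary fan of a punctured Riemann surface is the normal fan of a polyhedron. Their polyhedron depends on a base point, and its vertices are given by infinite series. We construct a canonical polyhedron with the same normal fan. Its vertex coordinates are finite sums, namely the entropies of the partitions that a triangulation induces on the horocycles. We also determine how complex this polyhedron can be. For genus $g$ and $n\geq2$ punctures, the largest number of vertices and the largest number of faces are both $(2+g/n)^{\Theta(n)}$, uniformly in $g$ and $n$. For fixed $n$ both are of order $g^{2n-2}$.
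\end{abstract}

\maketitle

\section{Introduction}
\noindent
This article has two aims. One is to make the secondary polyhedron of a punctured Riemann surface canonical and explicit. The other is to find out how many faces it can have.

Let $\Riem$ be a complete oriented hyperbolic surface of finite area, with genus $g$ and $n\geq1$ cusps. If the $i$th cusp is decorated with a horocycle of length $\omega_i$, the construction of Epstein and Penner \cite{EP,Pen} yields an ideal cell decomposition $D(\omega)$ of $\Riem$, the \emph{Delaunay decomposition}. Akiyoshi \cite{Aki} proved that only finitely many decompositions arise as $\omega$ varies; see also \cite{GLSW}. Joswig, L\"owe and Springborn \cite{JLS} arranged them into the \emph{secondary fan} of $\Riem$, and Lutz \cite{Lutz} extended this fan to surfaces with cone points and flares.

The main theorem of \cite{JLS} is a counterpart of the secondary polytopes of Gel'fand, Kapranov and Zelevinsky \cite{GKZ}: for each point $x\in\Riem$ there is a polyhedron $\Sigma(\Riem,x)$ whose normal fan is the secondary fan. This leaves three things to be desired. The polyhedron depends on $x$. Its vertices are sums over all triangles in the universal cover, and in \cite[\S7]{JLS} they are only approximated. Finally, nothing is proved about its size. The first and the last point are raised as Questions 8.3 and 8.1 of \cite{JLS}.

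Our first result (Theorem~\ref{thm:poly}) removes the base point and the series. An ideal triangulation $T$ cuts the horocycle of length one at the $i$th cusp into arcs. Let $H_i(T)=-\sum\alpha\log\alpha$ be the entropy of their lengths $\alpha$. Then the secondary fan is the normal fan of
\[
\Sigma(\Riem)\ =\ \conv\{\,(H_1(T),\dots,H_n(T))\mid T\text{ ideal triangulation}\,\}+\R^n_{\leq0}.
\]
Up to translation and scaling, this is the average of the polyhedra $\Sigma(\Riem,x)$ over $x\in\Riem$.

Our second result (Theorem~\ref{thm:size}) is quantitative. Let $f_0(g,n)$ be the largest number of vertices, and $f(g,n)$ the largest number of nonempty faces, of $\Sigma(\Riem)$ among all surfaces of type $(g,n)$. There is an absolute constant $K$ such that for $n\geq2$
\begin{equation}\label{eq:main}
\max\Big\{2,\frac{g^2}{4n^2}\Big\}^{n-1}\leq\ f_0(g,n)\ \leq\ f(g,n)\ \leq\ \min\Big\{\Big(2+\frac gn\Big)^{Kn},\ \big(Kn^5(g+n)^2\big)^{n-1}\Big\}.
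\end{equation}
This determines the order of $\log f(g,n)$ for all $g$ and $n$, and the order of $f(g,n)$ itself for fixed $n$. The upper bounds need no assumption on the systole and no genericity. We know of no earlier bound in terms of $g$ and $n$ alone. For fixed genus the growth is exponential in $n$, as it is for triangulations of planar point sets \cite{ACNS}.

The second upper bound in \eqref{eq:main} comes from counting the hyperplanes that carry walls of the fan. That method loses a factor $\log n$ in the exponent when the genus is small, and the first bound needs a different idea. We record which cusp is nearest to each point of a net. By an argument from optimal transport there are few possible records. We then use hyperbolic geometry to show that each record reduces the problem to one about convex polygons of small total size.

Section~\ref{sec:fan} fixes notation and collects known facts. The canonical polyhedron is constructed in Section~\ref{sec:poly}. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:walls} the count of walls. Sections~\ref{sec:polygons} and~\ref{sec:count} prove the remaining upper bound. Open questions follow in Section~\ref{sec:concluding}.

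\section{The Secondary Fan}\label{sec:fan}
\noindent
We write $\Riem=\HH/\Gamma$, where $\HH\subset\R^{2,1}$ is the hyperboloid model, and we put $m=2g-2+n\geq1$. The area of $\Riem$ is $2\pi m$. An ideal triangulation has $3m$ edges, and every family of disjoint ideal arcs extends to one. The Minkowski product is denoted by $\scalp{\cdot,\cdot}$ and the standard product of $\R^n$ by a dot. All constants in $O(\cdot)$ are absolute.

A \emph{site} is a parabolic fixed point $a$ of $\Gamma$, and its \emph{type} is the cusp that it represents. Let $v_a$ be the light cone vector for which $\{x\in\HH\mid\scalp{x,v_a}=-1\}$ covers the horocycle of length one. For $\omega\in\R^n_{>0}$ and a site $a$ of type $i$ we put $\omega_a=\omega_i$ and
\[
\hat v_a=v_a/\omega_a,\qquad d_a(x)=\log\big(-\scalp{x,\hat v_a}\big),\qquad u_\omega(x)=\min_a d_a(x).
\]
Thus $d_a$ is the signed distance from the decorating horocycle at $a$, and $u_\omega$ descends to a $1$-Lipschitz function on $\Riem$. Let $N_\omega(x)$ be the set of sites at which the minimum is attained. The \emph{Voronoi cell} of $a$ is $V_a(\omega)=\{x\mid a\in N_\omega(x)\}$.

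\begin{proposition}[{\cite{EP,BoE}; see also \cite[\S4]{Spr}}]\label{prop:voronoi}
For $\omega>0$ the Voronoi cells form a locally finite tessellation of $\HH$ by convex polygons. Its edges are compact, and there are finitely many modulo $\Gamma$. It is dual to $D(\omega)$: the edges and faces of $D(\omega)$ lift to the convex hulls of the sets $N_\omega(x)$ with two and with at least three elements, respectively.
\end{proposition}

Four sites $a,b,c,d$ in cyclic order satisfy a relation $\beta_av_a+\beta_cv_c=\beta_bv_b+\beta_dv_d$ with positive coefficients, unique up to scaling. It defines the linear form
\[
E_{abcd}(\omega)=\beta_a\omega_a+\beta_c\omega_c-\beta_b\omega_b-\beta_d\omega_d .
\]
If an edge $e$ of a triangulation lifts to $ac$, with adjacent triangles $abc$ and $acd$, we write $E_e=E_{abcd}$. The inequality $E_e\geq0$ is the local Delaunay condition.

\begin{proposition}[{\cite[\S5]{JLS}, based on \cite{Pen,Aki}}]\label{prop:fan}
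\leavevmode
\begin{enumerate}
\item An ideal triangulation $T$ refines $D(\omega)$, where $\omega>0$, if and only if $E_e(\omega)\geq0$ for all its edges. In this case $D(\omega)$ is obtained by deleting the edges with $E_e(\omega)=0$.
\item Among the cones $C(T)=\{\omega\in\R^n_{\geq0}\mid E_e(\omega)\geq0\text{ for all edges }e\text{ of }T\}$, those of dimension $n$ are the maximal cones of a finite fan with support $\R^n_{\geq0}$, the \emph{secondary fan}. Two positive weight vectors have the same Delaunay decomposition if and only if they lie in the relative interior of the same cone.
\end{enumerate}
\end{proposition}

The construction also applies to a finite set $Q$ of sites. The faces of $D_\omega(Q)$ are the convex hulls of the sets $\{a\in Q\mid\ell(\hat v_a)=1\}$, where $\ell$ is linear and $\ell(\hat v_a)\geq1$ on $Q$. In the Klein model this is a regular subdivision of a convex polygon in the classical sense, and part (1) holds for it as well \cite{DRS}.

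We will use the standard bound for hyperplane arrangements \cite{Buck}: if $M\geq k$, then $M$ affine functions on $\R^k$ have at most
\begin{equation}\label{eq:signs}
\sum_{j\leq k}2^j\binom Mj\ \leq\ (2eM/k)^k
\end{equation}
sign vectors in $\{+,0,-\}^M$.

\section{The Canonical Secondary Polyhedron}\label{sec:poly}
\noindent
Decorate all cusps with horocycles of length one. Each corner of an ideal triangulation $T$ then contains a horocyclic arc, and the lengths $\alpha$ of these arcs add up to one at each cusp.

\begin{definition}
The \emph{entropy vector} $H(T)\in\R^n$ has the coordinates
\[
H_i(T)\ =\ -\sum_{\text{corners at cusp }i}\alpha\log\alpha .
\]
The \emph{canonical secondary polyhedron} is $\Sigma(\Riem)=\conv\{H(T)\}+\R^n_{\leq0}$, where $T$ runs through all ideal triangulations of $\Riem$.
\end{definition}

In Penner coordinates, the corner opposite to the side $e_3$ of a triangle contains an arc of length $\lambda(e_3)/(\lambda(e_1)\lambda(e_2))$. Dividing by the sum of these numbers at the cusp gives $\alpha$. Hence $H(T)$ is an elementary function of the $\lambda$-lengths.

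Let $\psi_{T,\omega}$ be the function on the interior of the positive light cone that is linear on the cone over each lifted triangle of $T$, with the value $\omega_a$ at $v_a$. It is $\Gamma$-invariant, so its restriction to $\HH$ is a function on $\Riem$. That function is not integrable, but differences are.

\begin{lemma}\label{lem:integral}
For ideal triangulations $T$ and $T'$ the function $\psi_{T,\omega}-\psi_{T',\omega}$ is bounded on $\Riem$, and
\[
\int_\Riem(\psi_{T,\omega}-\psi_{T',\omega})\,dA\ =\ \tfrac12\,\omega\cdot\big(H(T)-H(T')\big).
\]
\end{lemma}

\begin{proof}
Take coordinates on $\R^{2,1}$ with quadratic form $X_1^2-X_0X_2$. The point $s+iy$ of the half-plane model corresponds to $(1,s,s^2+y^2)/y$, and the horocycle $y=1/\alpha$ to the vector $(0,0,2/\alpha)$. If $a=\infty$ is a site with stabilizer generated by $z\mapsto z+1$, then $v_a=(0,0,2)$. Therefore $\psi_{T,\omega}=\omega_ay/2+O_{T,\omega}(1/y)$ as $y\to\infty$. The leading term does not depend on $T$, which proves boundedness.

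Now consider a corner with arc length $\alpha$, and place its triangle at $0,1,\infty$ with the corner at $\infty$. The linear function with value $1$ at $v_\infty=(0,0,2/\alpha)$ and value $0$ at the other two vertices is
\[
\frac\alpha2(X_2-X_1)\ =\ \frac\alpha2\cdot\frac{y^2-s(1-s)}{y}.
\]
The horocycle of total length $\varepsilon$ lies at height $Y=1/(\alpha\varepsilon)$. The integral of this function over the part of the triangle below it is
\[
\frac\alpha2\int_0^1\!\!\int_{\sqrt{s(1-s)}}^{Y}\frac{y^2-s(1-s)}{y^3}\,dy\,ds
\ =\ \frac\alpha2\Big(-\log\alpha-\log\varepsilon+\frac12\Big)+o(1)
\]
as $\varepsilon\to0$. Truncating the other two corners as well changes it by $o(1)$. Multiply by the weight of the corner and sum over all corners. The integral of $\psi_{T,\omega}$ over the truncated surface is then
\[
\tfrac12\,\omega\cdot H(T)+\big(\tfrac14-\tfrac12\log\varepsilon\big)\sum_i\omega_i+o(1).
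\]
The middle term is the same for $T'$.
\end{proof}

The next step follows the volume comparison in \cite[Proposition 6.4]{JLS}.

\begin{proposition}\label{prop:max}
For $\omega>0$, an ideal triangulation $T$ maximizes $\omega\cdot H(T)$ if and only if it refines $D(\omega)$.
\end{proposition}

\begin{proof}
Let $T_0$ refine $D(\omega)$. On a lifted face of $D(\omega)$, the function $\psi_{T_0,\omega}$ agrees with a linear function $\ell$. It satisfies $\ell(v_a)\geq\omega_a$ for all sites, with equality exactly at the vertices of the face. Hence $\psi_{T,\omega}\leq\ell$. Equality holds at an interior point of a triangle of $T$ if and only if all three of its vertices belong to the face. So $\psi_{T,\omega}\leq\psi_{T_0,\omega}$, with equality everywhere if and only if $T$ refines $D(\omega)$. Both functions are continuous, and Lemma~\ref{lem:integral} applies.
\end{proof}

The polyhedron $\Sigma(\Riem,x)$ of \cite{JLS} is defined like $\Sigma(\Riem)$, with vectors $\phi_{x,T}$ in place of $H(T)$. To obtain them, move a lift $\tilde x$ of $x$ to $(0,0,1)$ in standard coordinates. Then $\omega\cdot\phi_{x,T}$ is three times the Euclidean volume under the graph of $\psi_{T,\omega}$ over the Klein disk $\{(q,1)\mid|q|<1\}$.

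\begin{theorem}\label{thm:poly}
The set $\Sigma(\Riem)$ is a polyhedron, and its outer normal fan is the secondary fan of $\Riem$. The vertex belonging to a maximal cone $C(T)$ is $H(T)$. Moreover, for all ideal triangulations $T$ and $T'$,
\begin{equation}\label{eq:average}
H(T)-H(T')\ =\ \frac1\pi\int_\Riem(\phi_{x,T}-\phi_{x,T'})\,dA(x).
\end{equation}
\end{theorem}

\begin{proof}
Let $C(T_1),\dots,C(T_k)$ be the maximal cones. By Proposition~\ref{prop:max}, every $T$ satisfies $\omega\cdot H(T)\leq\max_j\omega\cdot H(T_j)$ for $\omega>0$, and hence for $\omega\geq0$. Thus $\Sigma(\Riem)=\conv\{H(T_1),\dots,H(T_k)\}+\R^n_{\leq0}$ is a polyhedron. The normal cone at $H(T_j)$ lies in $\R^n_{\geq0}$ and contains the same positive vectors as $C(T_j)$. Each of the two cones is the closure of its positive vectors, so they are equal. These cones cover $\R^n_{\geq0}$, so they are all the maximal normal cones.

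The point $p\in\HH$ projects to $p/p_3$ in the Klein disk, where $p_3=\cosh\dist(\tilde x,p)$. The Euclidean area element is $p_3^{-3}dA$, and $\psi_{T,\omega}$ is homogeneous of degree one. Therefore
\[
\omega\cdot\phi_{x,T}\ =\ 3\int_\HH\frac{\psi_{T,\omega}(p)}{\cosh^4\dist(\tilde x,p)}\,dA(p).
\]
The kernel is symmetric in $\tilde x$ and $p$, and its integral over $\HH$ is $2\pi/3$. Since $\psi_{T,\omega}-\psi_{T',\omega}$ is bounded and invariant, Fubini's theorem gives
\[
\int_\Riem\omega\cdot(\phi_{x,T}-\phi_{x,T'})\,dA(x)\ =\ 2\pi\int_\Riem(\psi_{T,\omega}-\psi_{T',\omega})\,dA .
\]
Now Lemma~\ref{lem:integral} yields \eqref{eq:average}.
\end{proof}

All the polyhedra involved have the same normal fan. So \eqref{eq:average} says that $\pi(\Sigma(\Riem)-H(T'))$ is the Minkowski integral, in the sense of \cite{BS}, of the translates $\Sigma(\Riem,x)-\phi_{x,T'}$.

\begin{example}\label{ex:small}
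For the sphere with three punctures, the vertices of $\Sigma(\Riem)$ are
\[
(\log2,\log2,\log2),\quad(\log4,0,0),\quad(0,\log4,0),\quad(0,0,\log4).
\]
They belong to the four maximal cones found in \cite[Example 5.11]{JLS}. For the symmetric twice punctured torus of \cite[Example 5.9]{JLS}, the two Delaunay triangulations cut the horocycles into nine and three equal arcs. The vertices are $(\log9,\log3)$ and $(\log3,\log9)$, and the edge between them has the expected normal $(1,1)$.
\end{example}

\section{Surfaces with Many Secondary Cones}\label{sec:lower}
\noindent
Let $S$ be a decomposition of the closed oriented surface of genus $g$ into polygons with at least three sides, with vertices $1,\dots,n$. Model each polygon on a regular Euclidean polygon inscribed in the unit circle. Give each corner $z$ a height $h_z$, and let $i(z)$ be its vertex. For $t\in\R^n$ we subdivide each polygon by the upper convex hull for the heights $h_z+t_{i(z)}$.

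\begin{lemma}\label{lem:realize}
If $s$ different triangulations refining $S$ arise in this way as $t$ varies, then $f_0(g,n)\geq s$.
\end{lemma}

\begin{proof}
Fix one vector $t$ for each of the $s$ triangulations, and let $\varepsilon\geq0$ be small. For each polygon choose $\kappa>0$ and points $z^\varepsilon$ on the unit circle such that consecutive corners $z,w$ satisfy
\[
|z^\varepsilon-w^\varepsilon|\ =\ \frac2\kappa\sqrt{(1+\varepsilon h_z)(1+\varepsilon h_w)} .
\]
Here $\kappa$ is determined by the condition that the central angles add up to $2\pi$. The solution can be chosen continuous in $\varepsilon$, with $z^0=z$. The light cone vectors $\kappa\,(z^\varepsilon,1)/(1+\varepsilon h_z)$ define a decorated ideal polygon whose sides all have $\lambda$-length one. These polygons glue to a decorated surface of type $(g,n)$.

Multiply the length of its $i$th horocycle by $1+\varepsilon t_i$, and call the resulting weight vector $\omega$. Let $T$ be the triangulation belonging to $t$. Then $\psi_{T,\omega}$ has the value $(1+\varepsilon h_z)(1+\varepsilon t_{i(z)})/\kappa$ at $(z^\varepsilon,1)$. Up to an additive constant and a positive factor, this is $h_z+t_{i(z)}$ plus an error that tends to zero with $\varepsilon$. Hence $E_e(\omega)>0$ for all diagonals $e$ of $T$ when $\varepsilon>0$ is small.

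For $\varepsilon=0$, the function $\psi_{T,\omega}$ is on each polygon a positive multiple of the hyperbolic cosine of the distance from the center. Its outward normal derivative is positive on each side. So it has a strictly concave fold along each edge $e$ of $S$, which means $E_e(\omega)>0$. This persists for small $\varepsilon$. Thus $T=D(\omega)$ and $\omega$ is an interior point of $C(T)$, for all $s$ triangulations on the same surface.
\end{proof}

We describe polygons by their boundary words, and $W$ with any decoration denotes a product of commutators of new letters.

\begin{proposition}\label{prop:lower}
For $n\geq2$ we have $f_0(g,n)\geq\max\{2,g^2/4n^2\}^{n-1}$.
\end{proposition}

\begin{proof}
We first prove $f_0(g,n)\geq2^{n-1}$. The case $(0,3)$ is Example~\ref{ex:small}. Otherwise let $S$ be the single polygon $e_1e_1^{-1}\cdots e_{n-1}e_{n-1}^{-1}W$, where $W$ has $g$ commutators. Each vertex $i<n$ has one corner, between $e_i$ and $e_i^{-1}$. The vertex $n$ has the other $4g+n-1\geq3$ corners.

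For $I\subseteq\{1,\dots,n-1\}$ put $t_i=-1$ for $i\in I$, put $t_n=0$, and put $t_i=\delta$ otherwise, where $\delta>0$ is small. Let $h=0$ for the moment. Consider the affine function that interpolates the heights at the corner $i$ and its two neighbors. If $i\in I$, it exceeds the heights at all other corners. If $i\notin I$, it is negative at a third corner of the vertex $n$. So the triangle at the corner $i$ is a face if and only if $i\in I$. This remains true for small generic $h$, and we obtain $2^{n-1}$ triangulations.

For the other bound we may assume $g\geq2n$. Then $k=\lfloor(g-1)/(2n-2)\rfloor$ satisfies $k\geq1$ and $k\geq g/4n$. Let $S$ consist of the polygons
\[
P_i=e_iW_ie_i^{-1}W_i'\,\ell_i\quad(1\leq i<n)\qquad\text{and}\qquad P_n=\ell_{n-1}^{-1}\cdots\ell_1^{-1}W,
\]
where $W_i$ and $W_i'$ have $k$ commutators and $W$ has $g-2k(n-1)\geq1$. This surface has genus $g$ and $n$ vertices. All corners of $P_n$ belong to the vertex $n$. For $i<n$, the $N=8k+3$ corners of $P_i$ form two arcs: an arc $B$ of $4k+1$ corners at the vertex $i$, and an arc $A$ of $4k+2$ corners at the vertex $n$. We keep $t_n=0$, so the subdivision of $P_i$ depends only on $t_i$. It suffices to choose $h$ so that $P_i$ has $4k^2+1$ triangulations as $t_i$ varies, and to take $h$ generic on $P_n$.

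Place $P_i$ so that a side joining $A$ to $B$ has outer normal $(1,0)$, with its endpoint in $A$ on top. For $1\leq p,q\leq2k$ the angles $\alpha=2\pi p/N$ and $\beta=2\pi q/N$ lie in $(0,\pi/2)$. The side with outer normal $(\cos\alpha,\sin\alpha)$ has both ends in $A$, and the side with outer normal $(\cos\beta,-\sin\beta)$ has both ends in $B$. Put $h_z=0$ on $A$ and $h_z=-(0,1)\cdot z$ on $B$. There are $\rho,\rho'>0$ with
\[
\zeta\ :=\ \rho\,(\cos\alpha,\sin\alpha)\ =\ (0,1)+\rho'\,(\cos\beta,-\sin\beta).
\]
The function $h_z+\zeta\cdot z$ attains its maximum on $A$ exactly at the ends of the first side, and its maximum on $B$ exactly at the ends of the second. So for one value $t_i=t_{pq}$ these four corners form a quadrilateral face.

The two sides are not parallel. Hence this persists when $h$ is perturbed, and $t_{pq}$ is a linear function of $h$ that involves precisely the four corners. After a generic perturbation the $4k^2$ numbers $t_{pq}$ are distinct, and all but finitely many values of $t_i$ give triangulations. The values that give a fixed triangulation form an interval containing no $t_{pq}$. So at least $4k^2+1\geq g^2/4n^2$ triangulations occur.
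\end{proof}

\section{Counting Walls}\label{sec:walls}
\noindent
The \emph{Ford cell} $F_a$ of a site $a$ is the set of points $x$ with $d_a(x)\leq d_c(x)$ for all sites $c$ of the same type. It does not depend on $\omega$, and it contains $V_a(\omega)$. The Ford cells of type $i$ tessellate $\HH$. Let $G_i$ be the graph formed by their edges, some of which run into other cusps. These edges are dual to disjoint ideal arcs \cite{Aki}, \cite[\S5]{Spr}. Hence $G_i/\Gamma$ has at most $3m$ edges and at most $2m$ vertices.

For geodesic arcs $s$ and $s'$ in $\HH$, let $\iota(s,s')$ be the number of $\gamma\in\Gamma$ such that the relative interiors of $s$ and $\gamma s'$ cross transversally. We call an arc \emph{minimizing} if its projection realizes the distance in $\Riem$ between any two of its points. The following argument is in the spirit of the analysis of cut loci on convex polytopes in \cite{AAOS}.

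\begin{lemma}\label{lem:cross}
If $e$ is an edge of $G_i$ and $e'$ is an edge of $G_j$, then $\iota(e,e')\leq14$.
\end{lemma}

\begin{proof}
Two minimizing arcs satisfy $\iota\leq2$, in fact with room to spare. Indeed, given three crossings, switching from one arc to the other at the middle one would give a shortest path with a corner.

Let $e$ be a side of $F_a$, and let $\tau\subseteq F_a$ be the triangle with base $e$ and apex $a$. The $\Gamma$-translates of $\tau$ have disjoint interiors. Its legs $\sigma_1,\sigma_2$ are minimizing, because the invariant $1$-Lipschitz function $\min\{d_c\mid c\text{ of type }i\}$ grows along them at unit speed.

An arc $s$ that crosses $\gamma e$ enters the interior of $\gamma\tau$. It then either crosses a leg of $\gamma\tau$, or stays in the interior up to one of its own two ends. The latter happens for at most two $\gamma$. So
\[
\iota(s,e)\ \leq\ 2+\iota(s,\sigma_1)+\iota(s,\sigma_2).
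\]
In particular $\iota(s,e)\leq6$ for minimizing $s$, and the same holds for $e'$. Taking $s=e'$ gives $\iota(e',e)\leq2+6+6$.
\end{proof}

\begin{proposition}\label{prop:walls}
For $n\geq2$ the secondary fan has at most $(Kn^5m^2)^{n-1}$ cones, where $K$ is an absolute constant.
\end{proposition}

\begin{proof}
Overlay the graphs $G_1,\dots,G_n$. The vertices of the overlay are the vertices of the $G_i$ and the crossing points of their edges. By Lemma~\ref{lem:cross} it has $O(n^2m^2)$ vertices and edges modulo $\Gamma$. The same bound holds for its faces, as each of them is adjacent to an edge. On an open edge or face of the overlay, the set $\{a\mid x\in F_a\}$ is constant and has at most $2n$ elements. Consider the following hyperplanes in $\R^n$:
\begin{enumerate}
\item the coordinate hyperplanes;
\item for each open edge or face, the kernels of the nonzero forms $E_{abcd}$ given by four of its at most $2n$ sites;
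\item for each vertex $x$, and sites $a,c$ of different types with $x\in F_a\cap F_c$, the hyperplane $\omega_c\scalp{x,v_a}=\omega_a\scalp{x,v_c}$.
\end{enumerate}
A hyperplane of the third kind depends only on the orbit of $x$ and the two types. So there are $M=O(n^6m^2)$ hyperplanes in all.

Take a facet of a maximal cone $C(T)$ that does not lie in a coordinate hyperplane. It lies in the kernel of a nonzero form $E_e=E_{abcd}$. For $\omega$ in its relative interior, there is a point $x$ with $a,b,c,d\in N_\omega(x)$. If $x$ is not a vertex of the overlay, then $\omega$ lies in a hyperplane of the second kind. If $x$ is a vertex, then $\omega$ lies in one of the third kind. Indeed, the four sites do not all have the same type, since otherwise $E_e(\omega)=0$ would force $E_e=0$.

The facet is therefore covered by our finitely many hyperplanes, and so it lies in one of them. It follows that the sign vector of $\omega$ determines the smallest cone containing $\omega$. Apply \eqref{eq:signs} in the affine space $\sum\omega_i=1$.
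\end{proof}

\section{Cutting a Surface into Polygons}\label{sec:polygons}
\noindent
From now on let $\Lambda=2+g/n$, so that $m\leq2n\Lambda$ and $n\leq3m$. We say that there are \emph{few} objects of some kind if their number is $\Lambda^{O(n)}$. A bounded number of successive choices, each with few outcomes, has few outcomes. By \eqref{eq:signs}, any $O(n\Lambda^4)$ linear forms on $\R^n$ have few sign vectors.

\begin{lemma}\label{lem:polygons}
Let $Q_1,\dots,Q_k$ be finite sets of sites with $\sum|Q_j|=O(m)$. Then the tuple $(D_\omega(Q_1),\dots,D_\omega(Q_k))$ takes few values as $\omega$ ranges over $\R^n_{>0}$.
\end{lemma}

\begin{proof}
Put $s=\lceil\Lambda\rceil$. The sets with $|Q_j|\leq s$ contain $O(ms^3)=O(n\Lambda^4)$ quadruples in total. The signs of the corresponding forms $E_{abcd}$ determine their subdivisions.

Divide each larger set into $\lceil|Q_j|/s\rceil$ \emph{blocks} of at most $s$ cyclically consecutive sites. There are $O(n)$ blocks in total. For each $\omega$ choose a triangulation $T_j(\omega)$ refining $D_\omega(Q_j)$. Its \emph{block graph} joins two distinct blocks if some edge of $T_j(\omega)$ does. This is a noncrossing graph on points in convex position. On $b$ points there are at most $16^b$ such graphs, each with at most $2b$ edges. So there are few tuples of block graphs. Fix one.

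For each edge of a block graph, form a \emph{group} from its two blocks and the blocks adjacent to both. There are $O(n)$ groups, and each has at most four blocks. We claim that any two adjacent triangles $abc$ and $acd$ of $T_j(\omega)$ lie in one group. If $a$ and $c$ are in different blocks, this is clear. If they are in the same block, then so is $b$ or $d$. The four sites then lie in one block or in two adjacent blocks, and every block belongs to a group.

The groups contain $O(n\Lambda^4)$ quadruples, whose forms have few sign vectors. Suppose that $\omega$ and $\omega'$ have the same block graphs and the same signs. Then $T_j(\omega)$ satisfies the local Delaunay conditions for $\omega'$, with equality on the same edges as for $\omega$. Hence $D_{\omega'}(Q_j)=D_\omega(Q_j)$.
\end{proof}

To apply this lemma we need edges of $D(\omega)$ that cut $\Riem$ into polygons. For two sites $a,b$, let $x_{ab}$ be the point of the geodesic $ab$ where $d_a=d_b$. It satisfies $\hat v_a+\hat v_b=2e^{d_a(x_{ab})}x_{ab}$, and therefore
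\begin{equation}\label{eq:midpoint}
\tfrac12\big(e^{d_a(y)}+e^{d_b(y)}\big)\ =\ e^{d_a(x_{ab})}\cosh\dist(x_{ab},y)\qquad\text{for all }y\in\HH .
\end{equation}
If $N_\omega(x_{ab})=\{a,b\}$, we call $x_{ab}$ a \emph{saddle} of $\omega$, and $ab$ a \emph{Gabriel edge}, after the Euclidean notion in \cite{GS}. Gabriel edges are edges of $D(\omega)$. The next proof adapts the familiar gradient flow on a Euclidean Voronoi diagram; compare \cite{BaE}.

\begin{lemma}\label{lem:gabriel}
The Gabriel edges cut $\Riem$ into ideal polygons with at most $6m$ corners in total.
\end{lemma}

\begin{proof}
Let $ab$ be an edge of $D(\omega)$ that is not a Gabriel edge. Then $x_{ab}$ is not an interior point of the dual Voronoi edge. By \eqref{eq:midpoint}, the function $u_\omega$ is strictly monotone on the dual edge. Orient this edge in the direction of growth.

At a Voronoi vertex, the directions to the nearest sites divide the full angle into at least three positive angles. Each such angle $\vartheta$ is bisected by a Voronoi edge, along which $u_\omega$ has initial derivative $-\cos(\vartheta/2)$. So an outgoing edge requires $\vartheta\geq\pi$, and each vertex has at most one outgoing edge.

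The oriented edges therefore form a forest in $\Riem$, because a cycle would have two outgoing edges at a vertex where $u_\omega$ is smallest. Deleting the dual edges from $D(\omega)$ merges its faces along trees, and this produces ideal polygons. At most $3m$ edges remain.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\Omega\subseteq\R^n_{>0}$. Suppose that there are convex sets $Z_j\subseteq\HH$ and finite sets of sites $Q_j$ with $\sum|Q_j|=O(m)$, such that for all $\omega\in\Omega$
\begin{enumerate}
\item every saddle of $\omega$ has a $\Gamma$-translate in some $Z_j$, and
\item $N_\omega(x)\subseteq Q_j$ for all $x\in Z_j$.
\end{enumerate}
Then $D(\omega)$ takes few values on $\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:polygons} we may fix all subdivisions $D_\omega(Q_j)$. They have $O(m)$ edges in total. By (2), the point $x_{ab}$ is a saddle in $Z_j$ if and only if $a,b\in Q_j$, $x_{ab}\in Z_j$, and
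\begin{equation}\label{eq:gabriel}
d_c(x_{ab})>d_a(x_{ab})\qquad\text{for all }c\in Q_j\setminus\{a,b\}.
\end{equation}
In that case $ab$ is an edge of $D_\omega(Q_j)$. We claim that for each edge of $D_\omega(Q_j)$, these conditions are decided by the signs of at most four linear forms.

The point $x_{ab}$ is a multiple of $\omega_bv_a+\omega_av_b$, and $Z_j$ is convex. So $x_{ab}\in Z_j$ means that $\omega_a/\omega_b$ lies in a fixed interval, which takes two forms. For a single $c$, inequality \eqref{eq:gabriel} reads
\[
\scalp{v_a,v_b}\,\omega_c-\scalp{v_a,v_c}\,\omega_b-\scalp{v_b,v_c}\,\omega_a\ >\ 0 .
\]
It suffices to test one further vertex $c$ in each of the at most two faces adjacent to $ab$. To see this, let $\ell$ be the multiple of $\scalp{x_{ab},\cdot}$ with $\ell(\hat v_a)=\ell(\hat v_b)=1$, and let $\ell'$ be the linear function defining such a face. Then $\ell-\ell'$ has constant sign on that side of $ab$. If $\ell(\hat v_c)>1=\ell'(\hat v_c)$, then $\ell(\hat v_d)>\ell'(\hat v_d)\geq1$ for all $d\in Q_j$ on that side. This proves the claim.

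By (1), there are thus few possibilities for the set of Gabriel edges. Fix one, and lift each of the polygons in Lemma~\ref{lem:gabriel}. On a polygon with vertex set $Q$, the decomposition $D(\omega)$ restricts to $D_\omega(Q)$. A second application of Lemma~\ref{lem:polygons} finishes the proof.
\end{proof}

\section{Counting Secondary Cones}\label{sec:count}
\noindent
It remains to divide the maximal cones into few families to which Proposition~\ref{prop:local} applies.

We use the collar theorem \cite[Chapter 4]{Bus} in the following form. A \emph{level curve} is a closed horocycle, a simple closed geodesic, or a closed curve at constant distance from such a geodesic, in each case of length less than one. The level curves foliate disjoint embedded cusp neighborhoods and collars. Let $\mu(x)$ be the length of the level curve through $x$, and put $\mu(x)=1$ if there is none. Then $\log\mu$ is $1$-Lipschitz, and the injectivity radius satisfies $\inj\geq\mu/3$. We lift these notions to $\HH$. For $t\leq1$, a \emph{$t$-thin region} is a component of $\{\mu<t\}\subseteq\HH$. It is a horodisk or a tube about a geodesic. In both cases it is convex and has an infinite cyclic stabilizer.

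Let $r>0$ be a small absolute constant. We require $r<e^{-2}/300$, and the proofs below impose finitely many further upper bounds. Choose a maximal $r$-separated subset of $\{\inj\geq r\}\subseteq\Riem$. Its points and their lifts are the \emph{test points}. Comparing areas shows that $\Riem$ contains $O(m)$ of them.

Call $\omega>0$ \emph{generic} if for each test point $p$ all sites in $N_\omega(p)$ have the same type $i_\omega(p)$. This excludes finitely many hyperplanes. Two generic vectors lie in the same \emph{class} if their functions $i_\omega$ agree. In that case the sets $N_\omega(p)$ agree at all test points. The next lemma is a known fact about optimal assignments \cite{AHA} and tropical hyperplanes \cite{DS}.

\begin{lemma}\label{lem:classes}
There are few classes. Each class is closed under positive scaling and under coordinatewise minima.
\end{lemma}

\begin{proof}
Put $\delta_i(p)=\min\log(-\scalp{p,v_a})$, taken over the sites of type $i$. Then $i_\omega(p)$ is the unique minimizer of $\delta_i(p)-\log\omega_i$. So a class is defined by inequalities $\omega_i>\kappa\,\omega_j$ with $\kappa>0$, which gives the second claim.

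Among all maps $p\mapsto i(p)$ on the test points of $\Riem$ whose fibers have the same sizes as those of $i_\omega$, the sum $\sum_p\log\omega_{i(p)}$ is constant. Hence $i_\omega$ is the unique minimizer of $\sum_p\delta_{i(p)}(p)$ among these maps. So $i_\omega$ is determined by its fiber sizes, and there are at most $\binom{O(m)+n}{n}=\Lambda^{O(n)}$ classes.
\end{proof}

Choose one generic vector in the interior of each maximal cone. Fix a class that contains some of these vectors, and let $\Omega$ be the finite set of those it contains.

An \emph{$\omega$-ray} is a unit speed geodesic $\sigma\colon(-\infty,0]\to\HH$ that comes from a site $a$ and ends in $V_a(\omega)$. Along it, $u_\omega$ grows at unit speed, so it is minimizing. An $\omega$-ray that ends at a test point is also an $\omega'$-ray for every $\omega'$ in the class of $\omega$. We call it a \emph{test ray} of that class.

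\begin{lemma}\label{lem:rays}
Let $\sigma$ be an $\omega$-ray, and let $t\leq-1$.
\begin{enumerate}
\item Every saddle of $\omega$ has distance more than $1/4$ from $\sigma(t)$.
\item If $\omega$ is generic and $\inj(\sigma(t))\geq r$, then there is a test ray $\sigma'$ of its class with $\dist(\sigma'(0),\sigma(t))<r$ and $\dist(\sigma'(-1),\sigma(t-1))\leq1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a saddle $x$ has distance at most $1/4$ from $\sigma(t)$. Then $y=\sigma(t+1)$ satisfies $u_\omega(y)\geq u_\omega(x)+3/4$ and $\dist(x,y)\leq5/4$. But \eqref{eq:midpoint} gives $u_\omega(y)\leq u_\omega(x)+\log\cosh(5/4)$, and $\log\cosh(5/4)<3/4$.

(2) Let $\sigma'$ be an $\omega$-ray ending at a test point at distance less than $r$ from $\sigma(t)$, and put $z=\sigma'(-1)$. Then
\[
\dist(z,\sigma(t))\leq1+r,\qquad\dist(z,\sigma(t+1))\geq u_\omega(\sigma(t+1))-u_\omega(z)\geq2-r .
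\]
For $r=0$ the only point satisfying both inequalities is $\sigma(t-1)$. By compactness, $z$ lies within $1/8$ of it once $r$ is below an absolute constant.
\end{proof}

We cover $\HH$ by \emph{pieces} of two kinds. A \emph{thin piece} is a $\frac1{100}$-thin region. A \emph{disk piece} is an open disk of radius $r$ about a test point that contains a point with $\mu\geq\frac1{100}$. A piece is \emph{active} if it contains a saddle of some $\omega'\in\Omega$. The key fact is that a ray can meet active pieces only toward its end.

\begin{lemma}\label{lem:active}
Let $\omega$ be any vector in the class of $\Omega$, and let $\sigma$ be an $\omega$-ray. Then only $O(1)$ active pieces contain a point within distance $5r$ of $\sigma$.
\end{lemma}

\begin{proof}
Suppose that an active disk piece, with a saddle $x$ of $\omega'\in\Omega$, comes within $5r$ of $\sigma(t)$ for some $t\leq-2$. Then $\mu(\sigma(t+1))\geq e^{-2}/100$, so Lemma~\ref{lem:rays}(2) applies at $t+1$. It gives a test ray $\sigma'$ with $\dist(\sigma'(-1),x)\leq1/8+7r\leq1/4$. Since $\sigma'$ is an $\omega'$-ray, this contradicts Lemma~\ref{lem:rays}(1). So the disk pieces in question have their centers within distance $3$ of $\sigma(0)$. The centers are $r$-separated, and hence there are $O(1)$ of them.

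Now let $Y$ be an active thin piece, with a saddle $x$ of $\omega'\in\Omega$, that comes within $5r$ of $\sigma(t_0)$. Let $Y^+$ be the $\frac14$-thin region containing $Y$. We claim that $Y^+$ meets $\sigma([-1,0])$. Distinct $\frac14$-thin regions are at least $2\log4>1$ apart, so the claim leaves at most one possibility for $Y$.

If the claim fails, then $\sigma$ leaves $Y^+$ at a time $t_1\in(t_0,-1]$, through a boundary component $\beta$. Let $\theta$ be the distance from $\beta$, as a function on the closure of $Y^+$. Its level sets cover closed curves of length at most $1/4$. So the distance in $\Riem$ satisfies
\begin{equation}\label{eq:depth}
\dist_\Riem(y,y')\ \leq\ |\theta(y)-\theta(y')|+1/4\qquad\text{for }y,y'\in\overline{Y^+}.
\end{equation}
The piece $Y$ has distance at least $\log25>3$ from $\partial Y^+$, so $t_1-t_0>2$. As $\sigma$ is minimizing, \eqref{eq:depth} gives $3/4\leq\theta(\sigma(t_1-1))\leq1$. Lemma~\ref{lem:rays}(2), applied at $t_1$, provides a test ray $\sigma'$ that ends within $r$ of $\beta$ and satisfies $\sigma'(-1)\in Y^+$ and $\theta(\sigma'(-1))\leq9/8$.

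In $\Riem$, all points of $\beta$ lie within $1/4+r<1$ of $\sigma'(0)$. Since $\sigma'$ is minimizing, $\sigma'((-\infty,-1])$ avoids $\beta$. Followed backwards from time $-1$, the ray $\sigma'$ therefore either leaves $Y^+$ through its other boundary component, or stays in $Y^+$ forever. In the second case $\theta\to\infty$ along it, by \eqref{eq:depth}. In both cases $\sigma'$ reaches the level $\theta(x)>3$ at a time $t\leq-1$. Then $\sigma'(t)$ lies within $\frac1{100}$ of a $\Gamma$-translate of $x$. This again contradicts Lemma~\ref{lem:rays}(1).
\end{proof}

\begin{lemma}\label{lem:visible}
The set $\Omega$ satisfies the hypotheses of Proposition~\ref{prop:local}.
\end{lemma}

\begin{proof}
Let $\omega^{(i)}$ be the coordinatewise minimum of the vectors $\omega/\omega_i$ for $\omega\in\Omega$. By Lemma~\ref{lem:classes} it lies in the class of $\Omega$. For a site $a$ of type $i$ put $U_a=V_a(\omega^{(i)})$. Lowering the other weights can only enlarge the cell of $a$. Hence
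\begin{equation}\label{eq:envelope}
V_a(\omega)\subseteq U_a\qquad\text{for all }\omega\in\Omega .
\end{equation}
A test point $p$ in the interior of $U_a$ has $N_\omega(p)=\{a\}$ throughout the class. So each test point is interior to at most one $U_a$.

\emph{Step 1: cutting the cells into thin spikes.} Take one site $a$ of each type. Place it at $\infty$ in the half-plane model, with stabilizer generated by $z\mapsto z+1$. Cut $U_a$ along the vertical lines through the integers and through the test points in its interior. We call the closed parts \emph{spikes}. Modulo the stabilizers there are $O(m)+n=O(m)$ spikes in total.

A spike $W$ is convex, its interior embeds in $\Riem$, and its interior contains no test point. Consequently $W$ contains no open disk of radius $r$. Indeed, the center of such a disk would have $\inj\geq r$, and so the disk would contain a test point.

Let $s_0+iy_0$ be a lowest point of $W$, and let $\sigma_W$ be the vertical ray ending there. It is an $\omega^{(i)}$-ray. Let $s+iy\in W$ and $\delta=|s-s_0|$. The geodesic segment between the two points stays at height at most $y+\delta$. So $W$ contains the half-strip of width $\delta$ above that height. Consider the disk of radius $r$ centered on the middle line of this half-strip at height $2(y+\delta)$. It cannot fit into the half-strip, which forces $\delta\leq4(y+\delta)\sinh r$. For small $r$ this gives $\delta\leq5ry$. Hence $s+iy$ lies within distance $5r$ of the point $s_0+iy$ of $\sigma_W$.

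By Lemma~\ref{lem:active}, each spike meets $O(1)$ active pieces. Therefore
\begin{equation}\label{eq:incidences}
\#\big\{(a,Y)\mid Y\text{ an active piece with }U_a\cap Y\neq\emptyset\big\}/\Gamma\ =\ O(m).
\end{equation}

\emph{Step 2: the sets $Z_j$ and $Q_j$.} Choose one piece $Y_j$ from each orbit of active pieces. If it is a disk piece, put $Z_j=Y_j$. If it is a thin piece with stabilizer $\langle\gamma\rangle$, let $Z_j$ be the part of $Y_j$ between a geodesic perpendicular to the level curves and its image under $\gamma$, both included. In either case $Z_j$ is convex. Put
\[
Q_j=\{a\mid U_a\cap Z_j\neq\emptyset\}.
\]
Condition (1) of Proposition~\ref{prop:local} holds by construction, and condition (2) holds by \eqref{eq:envelope}.

For a disk piece, the elements of $Q_j$ give distinct orbits in \eqref{eq:incidences}. For a thin piece, we show that at most three elements of $Q_j$ lie in one $\langle\gamma\rangle$-orbit. Let $a$ be a site that is not fixed by $\gamma$. Then $U_a$ lies in the region $\{d_a\leq d_{\gamma a},\ d_a\leq d_{\gamma^{-1}a}\}$. For $\gamma(z)=z+1$ this is the strip $|\operatorname{Re}z-a|\leq1/2$. For $\gamma(z)=e^\ell z$ it is the set $e^{-\ell/2}|a|\leq|z|\leq e^{\ell/2}|a|$, because reflection in either boundary geodesic exchanges the two relevant horocycles. In both cases $U_a$ meets at most three $\langle\gamma\rangle$-translates of $Z_j$, as required. So \eqref{eq:incidences} yields $\sum|Q_j|=O(m)$.
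\end{proof}

\begin{theorem}\label{thm:size}
There is an absolute constant $K$ such that \eqref{eq:main} holds for all $n\geq2$ and $g\geq0$ with $2g-2+n>0$. In particular,
\[
\log f_0(g,n)\ \asymp\ \log f(g,n)\ \asymp\ n\log(2+g/n)
\]
with absolute constants. For fixed $n$, both $f_0(g,n)$ and $f(g,n)$ are of order $g^{2n-2}$ as $g\to\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:poly}, the nonempty faces of $\Sigma(\Riem)$ correspond to the cones of the secondary fan, and the vertices correspond to the maximal cones. The lower bound is Proposition~\ref{prop:lower}, and the second upper bound is Proposition~\ref{prop:walls}.

By Lemma~\ref{lem:classes}, the vectors chosen in the maximal cones fall into few classes. By Lemma~\ref{lem:visible} and Proposition~\ref{prop:local}, the chosen vectors in one class have few Delaunay decompositions. Distinct maximal cones have distinct decompositions, so there are few maximal cones. Each of them is defined by at most $3m+n$ inequalities, and so it has few faces by \eqref{eq:signs}. This proves $f(g,n)\leq\Lambda^{Kn}$.

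The asymptotic statements follow from \eqref{eq:main}, since $\log\max\{2,g^2/4n^2\}$ and $\log(2+g/n)$ agree up to absolute constant factors.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:concluding}
\noindent
The bounds concern the secondary fan, so they hold for each polyhedron $\Sigma(\Riem,x)$ as well. They also bound the number of Delaunay decompositions of a fixed surface. A decomposition with large faces is counted once here, although it may be refined by many triangulations.

By \eqref{eq:main}, we have $\log f(g,n)=(2+o(1))(n-1)\log g$ whenever $g\to\infty$ and $2\leq n\leq g^{o(1)}$. For larger $n$ our proof does not identify the constant in the exponent, because the costs of its successive choices are multiplied.

\begin{question}
Is there an absolute constant $K$ with $f(g,n)\leq\big(K(2+g/n)\big)^{2n-2}$ for all $g$ and $n\geq2$?
\end{question}

By Proposition~\ref{prop:lower}, this would be optimal up to the value of $K$. We have also not described which individual $f$-vectors occur. Finally, the computation in Lemma~\ref{lem:integral} is specific to cusps, whereas secondary fans exist more generally \cite{Lutz}.

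\begin{question}
What replaces the entropy vector for hyperbolic surfaces with cone points or flares?
\end{question}

\begin{thebibliography}{AAOS97}

\bibitem[AAOS97]{AAOS} P.~K. Agarwal, B.~Aronov, J.~O'Rourke and C.~A. Schevon, \emph{Star unfolding of a polytope with applications}, SIAM J. Comput. 26 (1997).

\bibitem[ACNS82]{ACNS} M.~Ajtai, V.~Chv\'atal, M.~M. Newborn and E.~Szemer\'edi, \emph{Crossing-free subgraphs}, Ann. Discrete Math. 12 (1982).

\bibitem[AHA98]{AHA} F.~Aurenhammer, F.~Hoffmann and B.~Aronov, \emph{Minkowski-type theorems and least-squares clustering}, Algorithmica 20 (1998).

\bibitem[Aki01]{Aki} H.~Akiyoshi, \emph{Finiteness of polyhedral decompositions of cusped hyperbolic manifolds obtained by the Epstein--Penner's method}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[BE88]{BoE} B.~H. Bowditch and D.~B.~A. Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988).

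\bibitem[BE17]{BaE} U.~Bauer and H.~Edelsbrunner, \emph{The Morse theory of \v{C}ech and Delaunay complexes}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[BS92]{BS} L.~J. Billera and B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992).

\bibitem[Buc43]{Buck} R.~C. Buck, \emph{Partition of space}, Amer. Math. Monthly 50 (1943).

\bibitem[Bus92]{Bus} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[DRS10]{DRS} J.~A. De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem[DS04]{DS} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004).

\bibitem[EP88]{EP} D.~B.~A. Epstein and R.~C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988).

\bibitem[GKZ94]{GKZ} I.~M. Gel'fand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

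\bibitem[GLSW18]{GLSW} X.~Gu, F.~Luo, J.~Sun and T.~Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018).

\bibitem[GS69]{GS} K.~R. Gabriel and R.~R. Sokal, \emph{A new statistical approach to geographic variation analysis}, Syst. Zool. 18 (1969).

\bibitem[JLS17]{JLS} M.~Joswig, R.~L\"owe and B.~Springborn, \emph{Secondary fans and secondary polyhedra of punctured Riemann surfaces}, arXiv:1708.08714.

\bibitem[Lut22]{Lutz} C.~O.~R. Lutz, \emph{Canonical tessellations of decorated hyperbolic surfaces}, arXiv:2206.13461.

\bibitem[Pen12]{Pen} R.~C. Penner, \emph{Decorated Teichm\"uller Theory}, European Mathematical Society, 2012.

\bibitem[Spr17]{Spr} B.~Springborn, \emph{Ideal hyperbolic polyhedra and discrete uniformization}, arXiv:1707.06848.

\end{thebibliography}

\end{document}
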